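# Markovian master equations for quantum thermal machines: error bounds for currents and fluctuations, uniform in time and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum thermal machines are usually modelled by a local or a global master equation. Hofer *et al.* identified the regimes of validity of both for a solvable engine and conjectured that they hold generally. We prove this conjecture for finite-dimensional sub-systems that are thermalized by bosonic baths with integrable correlations. The proof covers the state at all times and every cumulant of the exchanged heat. For the local approach it allows arbitrary time-dependent interactions and any ratio of the interaction strength $g$ to the damping rate $\kappa$. The error of each stationary cumulant carries a factor $g^2/(g^2+\kappa^2)$, so the currents of a resonant machine keep their relative accuracy as $g\to0$. For networks of weakly linked machines, the bounds do not depend on the size of the network. The same method shows that the universal Lindblad equation gives the cumulants with an error smaller by one order in $\kappa$. For the two-qubit entangler, we show that the worst-case state error of the better of the local and global approaches is of order $\sqrt\kappa$.

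## 1. Introduction

A quantum thermal machine is judged by its heat currents, its power and their fluctuations. These are properties of the baths as much as of the machine. They are nevertheless almost always computed from a master equation in Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) form, from which the baths have been eliminated.

Hofer *et al.* [1] tested the two most common equations against exact numerics for a pair of coupled oscillators. They found the local equation reliable when the interaction $g$ is small compared with the inverse bath-correlation time $1/\tau_B$. They found the global equation reliable when $g$ is large compared with the damping rate $\kappa$. For machines without an exact solution, such as two qubits, they left these statements as a conjecture.

Our goal is to replace the numerical benchmark by a proof. We obtain three results.

1. We bound the error of the cumulant generating function of the heat at all times, with no assumption on $g/\kappa$ (Theorem 1).
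2. For networks of weakly linked machines, we bound the errors of local observables and heat statistics uniformly in time and in the number of machines (Theorem 2).
3. For $g\ll\kappa$, where the currents vanish as $g^2$, we show that the error vanishes equally fast (Theorem 3).

Together they yield the conjecture in quantitative form (Corollary 4).

Section 2 reviews earlier work. Section 3 introduces the model, Sec. 4 the master equations, and Sec. 5 our estimates on the exact dynamics. Observables are defined in Sec. 6 and the results are proved in Sec. 7. Section 8 treats the qubit entangler and Sec. 9 concludes.

## 2. Local vs global

In the local approach, each bath acts as if the sub-systems did not interact. In the global approach, it resolves the transition frequencies of the interacting machine. The first neglects the interaction during a bath-correlation time. The second neglects interference between transitions whose frequencies differ by about $g$.

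Much has been learned about both since Refs. [1,2]. Refs. [3,4] derive thermodynamically consistent equations that interpolate between them, and Ref. [4] includes counting fields. Refs. [5,6] bound the residual of the Born–Markov approximation for Gaussian baths. Ref. [7] converts this into a bound on the steady state, and Ref. [8] reduces the residual by going to higher orders, outside the GKSL class. Time-uniform bounds on the state of a fixed finite system are proved in Ref. [9] for the global equation and in Ref. [10] for a class of coarse-grained equations. Ref. [11] reaches order $\kappa$ with a nonsecular detailed-balance equation. The state bound in our Theorem 1 is of the same kind, and we do not claim its order as new.

These bounds concern the reduced state, which does not determine the heat statistics. Ref. [12] controls the generating function of the heat rigorously, for exponentially decaying correlations and a fixed Hamiltonian at sufficiently weak coupling. This is the regime $\kappa\ll g$ of the global approach. We know of no corresponding result that is uniform in $g/\kappa$ or allows general driving. For extended systems, Ref. [13] bounds errors in the thermodynamic limit under an assumption of accelerated dissipation. Ref. [10] poses a bound uniform in both time and size as an open problem. Theorem 2 gives one for weakly linked networks, and assumes relaxation only of the individual parts.

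Our proof combines the Wick-theorem estimate of Ref. [5] with the polymer expansion in time of De Roeck and Kupiainen [14], which we extend to networks. The comparison of the two dynamics comes from a complex parameter that interpolates between them.

## 3. Thermal machine

We set $\hbar=1$. The machine has dimension $d<\infty$, and the total Hamiltonian is

$$
H(t)=H_S(t)+\sum_\alpha H_{B,\alpha}+\sum_a A_a\otimes B_a,\qquad H_S(t)=H_0+V(t),\qquad \|V(t)\|\le g. \tag{1}
$$

Here $H_0$ describes the uncoupled sub-systems, and $V(t)$ may have any measurable time dependence. Bath $\alpha$ consists of harmonic oscillators. It starts in a thermal state at inverse temperature $\beta_\alpha$, uncorrelated with the rest.

Each of the finitely many channels $a$ belongs to one bath. The operators $A_a$ and $B_a$ are Hermitian, $\|A_a\|\le1$, and $B_a$ is linear in the bath modes. The correlation function $C_{ab}(s)=\langle B_a(s)B_b\rangle$ vanishes unless $a$ and $b$ belong to the same bath.

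Let $Q_\alpha$ be the decrease of $H_{B,\alpha}$ between measurements at times $0$ and $t$. With $U(t)$ the total propagator, its generating function is [15]

$$
Z_t(\chi)=\langle e^{\chi\cdot Q}\rangle=\mathrm{Tr}\big[e^{-\chi\cdot H_B}U(t)e^{\chi\cdot H_B}(\rho_0\otimes\rho_B)U^\dagger(t)\big]. \tag{2}
$$

The counting fields $\chi_\alpha$ are complex, and $|\chi|=\max_\alpha|\chi_\alpha|$. In a term with channel indices, $\chi$ means the component of the corresponding bath.

We assume that the $C_{ab}$ are analytic in a neighbourhood of a strip $|\mathrm{Im}\,s|\le\chi_0$, and that

$$
4\sum_{a,b}|C_{ab}(\pm s-i\chi)|\le\kappa\,\phi(s)\qquad(s\ge0,\ |\chi|\le\chi_0) \tag{3}
$$

for a rate $\kappa$ and a probability density $\phi$ on $[0,\infty)$. The memory of the baths enters through the increasing function

$$
\theta(x)=\int_0^\infty\min(1,xs)\,\phi(s)\,ds\ \le\ x\tau_B,\qquad \tau_B=\int_0^\infty s\,\phi(s)\,ds. \tag{4}
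$$

We have $\theta(x)\to0$ as $x\to0$, even when $\tau_B=\infty$. An Ohmic bath with a Gaussian cutoff has $\tau_B<\infty$ at positive temperature. With an exponential cutoff, one can take $\phi(s)=O(s^{-2})$ at any temperature, so that $\theta(x)=O(x\ln(1/x))$.

## 4. Master equations

Choose a reference Hamiltonian $H_r(t)$ for the machine, defined for all real $t$, with propagator $U_r(t)$. We work in its interaction picture:

$$
A_a(t)=U_r^\dagger A_aU_r,\qquad W(t)=U_r^\dagger(H_S-H_r)U_r,\qquad \|W(t)\|\le w .
$$

Superoperator norms are induced by the trace norm. An *insertion* is the multiplication from the left or the right, at a given time, by a machine operator of norm at most one. For $u>v$, define the *contraction*

$$
\begin{aligned}
\mathcal C^\chi(u,v)\rho=\sum_{a,b}\Big[&C_{ab}(u-v-i\chi)A_b(v)\rho A_a(u)+C_{ba}(v-u-i\chi)A_a(u)\rho A_b(v)\\
&-C_{ab}(u-v)A_a(u)A_b(v)\rho-C_{ba}(v-u)\rho A_b(v)A_a(u)\Big].
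\end{aligned}\tag{5}
$$

Each term is a scalar weight times two insertions. By Eq. (3), the moduli of the weights sum to at most $\kappa\phi(u-v)$. The Born–Markov generator $\mathcal R^\chi(t)=\int_{-\infty}^t\mathcal C^\chi(t,v)\,dv$ therefore has norm at most $\kappa$.

We consider master equations

$$
\partial_t\rho=-i[W(t),\rho]+\mathcal L^\chi(t)\rho. \tag{6}
$$

We call Eq. (6) *admissible* if $\mathcal L^0(t)$ has GKSL form, $\mathcal L^\chi$ is holomorphic in $\chi$, and there is a time $\tau_*$ such that for $|\chi|\le\chi_0$

$$
\|\mathcal L^\chi(t)\|\le\kappa,\qquad \mathcal R^\chi-\mathcal L^\chi=\partial_t\mathcal F,\qquad \|\mathcal F(t)\|\le\kappa\tau_* . \tag{7}
$$

Its *error parameter* is

$$
\epsilon=\theta(w+\kappa)+(w+\kappa)\tau_* . \tag{8}
$$

### 4.1. Local master equation

Take $H_r=H_0$, so that $w=g$ and $A_a(t)=\sum_\omega A_a(\omega)e^{-i\omega t}$. Write $\int_0^\infty e^{i\omega s}C_{ab}(s)ds=\gamma_{ab}(\omega)/2+iS_{ab}(\omega)$ with Hermitian matrices $\gamma$ and $S$. The time average of $\mathcal R^\chi$ is

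$$
\mathcal L^\chi\rho=-i[H_{LS},\rho]+\sum_{\omega,a,b}\gamma_{ab}(\omega)\Big[e^{-\chi\omega}A_b(\omega)\rho A_a(\omega)^\dagger-\tfrac12\{A_a(\omega)^\dagger A_b(\omega),\rho\}\Big], \tag{9}
$$

with the Lamb shift $H_{LS}=\sum S_{ab}(\omega)A_a(\omega)^\dagger A_b(\omega)$. This is the local generator.

Let $\Delta_0$ be the smallest distance between distinct frequencies $\omega$ of one bath. Then $\mathcal R^\chi-\mathcal L^\chi$ is a trigonometric polynomial of norm at most $2\kappa$, with no frequency in $(-\Delta_0,\Delta_0)$. Bohr's inequality [16] states that such a polynomial has a primitive bounded by $\pi/(2\Delta_0)$ times its supremum. It extends to vector-valued polynomials by duality. Equation (7) thus holds with $\tau_*=\pi/\Delta_0$, and

$$
\epsilon_{\rm loc}=\theta(g+\kappa)+\pi(g+\kappa)/\Delta_0 . \tag{10}
$$

### 4.2. Global master equation

Suppose that $H_S$ is constant, or that the drive is resonant as in Ref. [1], meaning $V(t)=e^{-iH_0t}Ve^{iH_0t}$. Take $H_r=H_S$, so that $w=0$. In the driven case $U_r(t)=e^{-iH_0t}e^{-iVt}$.

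The $A_a(t)$ are again trigonometric polynomials, and Eq. (9) with their Fourier components is the global generator. If $\Delta$ is their smallest frequency spacing, the same argument gives

$$
\epsilon_{\rm glob}=\theta(\kappa)+\pi\kappa/\Delta . \tag{11}
$$

For a resonant interaction $V=gV_1$ with $V_1$ fixed, the frequencies are $\omega+g\nu$, where $\nu$ is a Bohr frequency of $V_1$. For small $g$, the spacing $\Delta$ is then at least a constant times $g$.

### 4.3. Universal Lindblad equation

The construction of Nathan and Rudner [5] also remains admissible with counting fields. Take $H_r=H_S(t)$, now with any time dependence, and let $h(s)=\int\frac{d\omega}{2\pi}e^{-i\omega s}\sqrt{\gamma(\omega)}$. Assume that for $|\chi|\le\chi_0$

$$
4\sum_{a,b,k}|h_{ak}(s-i\chi/2)\,h_{kb}(s'-i\chi/2)|\le\kappa\,\psi(s)\psi(s'),
$$

where $\psi$ is an even probability density with $\tau_\psi=\int|s|\psi(s)ds<\infty$. This holds for the Ohmic bath with Gaussian cutoff, after enlarging $\kappa$ by a fixed factor.

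Since $C=h*h$, we can write $\mathcal C^\chi(u,v)=\int dr\,\mathcal C^\chi(u,v;r)$, where the integrand has norm at most $\kappa\psi(u-r)\psi(r-v)$. Set

$$
\mathcal L^\chi(t)=\iint_{u>v}\mathcal C^\chi(u,v;t),\qquad 
\mathcal F(t)=\int dr\iint_{u>v}\big(1_{u<t}-1_{r<t}\big)\,\mathcal C^\chi(u,v;r).
$$

Then $\mathcal L^0$ has GKSL form, with jump operators $\sum_b\int h_{kb}(t-v)A_b(v)dv$. Moreover $\partial_t\mathcal F=\mathcal R^\chi-\mathcal L^\chi$ and $\|\mathcal F\|\le\kappa\tau_\psi$. Hence

$$
\epsilon_{\rm univ}=\theta(\kappa)+\kappa\tau_\psi . \tag{12}
$$

## 5. Exact dynamics

Wick's theorem gives $Z_t(\chi)=\mathrm{Tr}[\mathcal E(t)\rho_0]$, where

$$
\mathcal E(t)=\mathrm T\exp\Big[-i\int_0^tdu\,[W(u),\,\cdot\,]+\int_0^tdu\int_0^udv\;\mathcal C^\chi(u,v)\Big]. \tag{13}
$$

Here $\mathrm T$ orders the individual insertions in time. The series converges absolutely, and at $\chi=0$ it gives the exact reduced state $\rho(t)$.

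Continuous baths are understood as limits, at fixed $t$, of finite baths whose correlation functions converge locally uniformly in the strip. The series converges in this limit, so identities and inequalities for finite baths carry over.

We first compare the two dynamics on a bounded time interval with prescribed insertions. Let $\mathcal E$ be the series (13) restricted to that interval, with the insertions placed under the time ordering. Let $\mathcal M$ be the propagator of an admissible equation, interrupted by the same insertions.

**Lemma 1.** *Let $L\ge1$ and $|\chi|\le\chi_0/(4L)$. On an interval of length at most $L/\kappa$ with $k\ge0$ insertions,*

$$
\|\mathcal E\|\le2,\qquad\|\mathcal M\|\le2,\qquad\|\mathcal E-\mathcal M\|\le24(k+1)L\epsilon . \tag{14}
$$

*Proof.* At $\chi=0$, the map $\mathcal E$ is a unitary evolution of machine and baths, interrupted by insertions and followed by a partial trace. Its norm is at most one, whatever the insertions.

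Put $\xi=|\chi|/\chi_0$. By the Schwarz lemma, the moduli of the weights in $\mathcal C^\chi-\mathcal C^0$ sum to at most $2\xi\kappa\phi(u-v)$. Expanding in this difference only adds insertions, so $\|\mathcal E\|\le e^{2\xi L}\le2$. Likewise, $\|\mathcal L^\chi-\mathcal L^0\|\le2\xi\kappa$ gives $\|\mathcal M\|\le2$ and

$$
\|\mathcal M-\mathcal M|_{\chi=0}\|\le e^{2\xi L}-1 . \tag{15}
$$

Take the interval to be $[0,T]$. Between insertions,

$$
\partial_t\mathcal E(t)=-i[W(t),\mathcal E(t)]+\int_0^tdv\sum c\,X\,\mathcal E(t;X',v).
$$

The sum runs over the terms $cXX'$ of $\mathcal C^\chi(t,v)$, and $\mathcal E(t;X',v)$ has the additional insertion $X'$ at time $v$. Every such propagator therefore has a derivative of norm at most $2(2w+\kappa)$.

Let $s$ be the time of the last prescribed insertion before $t$, or $0$ if there is none. For $v>s$, the maps $\mathcal E(t;X',v)$ and $X'\mathcal E(t)$ coincide at $t=v$. They thus differ by at most $8\min\{1,(w+\kappa)(t-v)\}$. For $v<s$ we use only the norm bound. This gives

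$$
\partial_t\mathcal E=-i[W,\mathcal E]+\mathcal R^\chi\mathcal E+\mathcal G,\qquad\|\mathcal G(t)\|\le8\kappa\,\theta(w+\kappa)+4\kappa\int_{t-s}^\infty\phi .
$$

Since

$$
\kappa\int_0^{L/\kappa}du\int_u^\infty\phi=\int_0^\infty\min(\kappa s,L)\,\phi(s)\,ds\le L\,\theta(\kappa), \tag{16}
$$

we obtain $\int_0^T\|\mathcal G\|\le12(k+1)L\,\theta(w+\kappa)$. Duhamel's formula reads

$$
\mathcal E-\mathcal M=\int_0^Tdu\;\mathcal M(T,u)\big[(\partial_u\mathcal F)\,\mathcal E(u)+\mathcal G(u)\big].
$$

The second term is at most $24(k+1)L\,\theta(w+\kappa)$. We integrate the first by parts on each of the $k+1$ sub-intervals. It is then bounded by

$$
4\kappa\tau_*\big[2(k+1)+2(2w+\kappa)L/\kappa\big]\le16(k+1)L(w+\kappa)\tau_* .\qquad\square
$$

The same use of Wick's theorem at $\chi=0$, with $B_a(t)$ contracted against an earlier vertex, shows that for every machine operator $X$ and all $t$

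$$
|\langle X\otimes B_a\rangle_t|\le\kappa\|X\| . \tag{17}
$$

To reach long times we must join many intervals. The following abstract setting covers one machine as well as a network.

Consider finitely many *chains* $m$, each with an initial state $\rho_m$ and *cells* $x=(m,i)$, $i=1,\dots,N$. A *link* $\zeta$ specifies one insertion in each of at most $q$ cells. Links are weighted by a complex measure $\nu$. Each cell carries a superoperator $\mathcal T_x$ that depends only on the insertions it receives. For $O=\bigotimes_mO_m$, define

$$
Z[O]=\sum_{n\ge0}\frac1{n!}\int d\nu(\zeta_1)\cdots d\nu(\zeta_n)\prod_m\mathrm{Tr}\big[O_m\mathcal T_{(m,N)}\cdots\mathcal T_{(m,1)}\rho_m\big],\qquad Z=Z[\mathbb 1]. \tag{18}
$$

**Lemma 2.** *Let $\delta=36^{-q}/5$. Suppose that for every cell $x$:*

- *without insertions, $\|\mathcal T_x-\sigma_x\mathrm{Tr}(\cdot)\|\le\delta$ for some fixed state $\sigma_x$;*
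- *with $k\ge1$ insertions, $\|\mathcal T_x\|\le4^k$;*
- *the links touching $x$ have total absolute weight at most $\delta$.*

*Then $Z\ne0$, and the following hold for any set $Y$ of chains.*

*(i) If $\|O_m\|\le1$, with $O_m=\mathbb 1$ outside $Y$, then $|Z[O]/Z|\le3^{|Y|}$.*

*(ii) Let the data be holomorphic in $\chi$ and other parameters, with $\chi$ entering only the cells of $Y$ and the links touching them. Then $Z(\chi)/Z(0)$ has a holomorphic logarithm that vanishes at $\chi=0$ and has modulus at most $2|Y|(N+1)$.*

The proof is given in Appendix A.

## 6. Observables and reduced states

### 6.1. Heat currents, power, and fluctuations

A master equation predicts the generating function $Z^M_t(\chi)$, which is the trace of the solution of Eq. (6). The cumulants of the heat are the derivatives of $\ln Z_t$ at $\chi=0$. By Cauchy's estimate, a bound $D$ on $|\ln Z_t-\ln Z_t^M|$ for $|\chi|\le\chi_1$ bounds the error of every cumulant of order $k$ by $k!\,D/\chi_1^k$.

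Stationary currents $J_\alpha$ are limit points of $\langle Q_\alpha\rangle/t$, and similarly for higher cumulants. Our statements hold for every limit point. By Eq. (17) the coupling energy stays bounded, so the output power is $P=\sum_\alpha J_\alpha$.

### 6.2. Reduced states

Let $\rho^M(t)$ solve Eq. (6) at $\chi=0$. We say that the equation has *relaxation parameter* $\ell\ge1$ if it at least halves the trace distance between any two states over every interval of length $\ell/\kappa$.

For the local equation, $\ell$ can be chosen independently of the interaction. Hamiltonian-independent relaxation is characterized in Ref. [17]. We include a short proof of the case we need.

**Lemma 3.** *Suppose that the jump operators $L_j$ of Eq. (9) have no common nontrivial invariant subspace. Then there is a relaxation parameter that depends only on the operators $L_j/\sqrt\kappa$, and not on $W(t)$.*

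*Proof.* By compactness, there is a $\mu>0$ such that $\sum_j\mathrm{Tr}[\Pi L_j(\mathbb 1-\Pi)L_j^\dagger]\ge\mu\kappa$ for all projections $\Pi\ne0,\mathbb 1$. Equation (3) implies $\|\sum_jL_j^\dagger L_j\|\le\kappa$.

Let $r_1\le\dots\le r_d$ be the eigenvalues of $\rho^M(t)$, and $s_k=r_1+\dots+r_k$. This is the minimum of $\mathrm{Tr}\,\Pi\rho^M$ over projections of rank $k$. It is Lipschitz, and for almost all $t$ we have $\dot s_k=\mathrm{Tr}\,\Pi\dot\rho^M$ with $\Pi$ a minimizing spectral projection.

The Hamiltonian drops out, because $\Pi$ commutes with $\rho^M$. Using $\rho^M\ge r_{k+1}(\mathbb 1-\Pi)$, we find for $k<d$

$$
\dot s_k\ge\kappa(\mu r_{k+1}-s_k)\ge\kappa(\mu s_{k+1}/d-s_k).
$$

Integrate these inequalities successively, starting from $s_d=1$. After a time $1/\kappa$, every state satisfies $\rho^M\ge p\mathbb 1$ with $p=e^{-1}(\mu/d)^{d-1}/(d-1)!$. Trace distances have then shrunk by a factor $1-dp$, so $\ell=\lceil1/(dp)\rceil$ suffices. $\square$

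## 7. Results

We begin with bounds that hold for every admissible equation. We then sharpen them at weak inter-system coupling, and finally combine the two.

### 7.1. Machines and networks

**Theorem 1.** *There is a numerical constant $K$ with the following property. Let an admissible equation satisfy $K\ell\epsilon\le1$. Then, for every initial state, all $t\ge0$ and $|\chi|\le\chi_0/(K\ell)$, neither generating function vanishes, and*

$$
\|\rho(t)-\rho^M(t)\|_1\le K\ell\epsilon,\qquad|\ln Z_t(\chi)-\ln Z^M_t(\chi)|\le K\epsilon\,(\ell+\kappa t). \tag{19}
$$

A *network* consists of any finite number of machines $m$, called modules, which start in a product state. Each module has its own baths and its own admissible equation. The quantities $\kappa$, $\phi$ and $\chi_0$ are common to all modules, and $\ell$ and $\epsilon$ are common upper bounds. The modules are coupled by a Hermitian operator

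$$
V'(t)=\sum_jv_j(t)\bigotimes_{m\in Y_j}V_{j,m}(t),\qquad\|V_{j,m}\|\le1,\quad|Y_j|\le q,\quad\sum_{j:\,m\in Y_j}|v_j(t)|\le g', \tag{20}
$$

with $q\ge2$. No geometry is assumed. The master equation of the network treats this coupling locally: it adds $-i[V',\,\cdot\,]$ to the sum of the module generators.

**Theorem 2.** *There is a constant $K_q$, depending only on $q$, with the following property. Let $K_q\ell\epsilon\le1$ and $K_q\ell g'\le\kappa$. Let $Y$ be a set of modules, and $O$ a product of operators of norm at most one on these modules. Let $\chi$ be supported on their baths, with $|\chi|\le\chi_0/(K_q\ell)$. Then, for all $t\ge0$,*

$$
\big|\mathrm{Tr}\,O[\rho(t)-\rho^M(t)]\big|\le K_q3^{|Y|}\ell\epsilon,\qquad|\ln Z_t(\chi)-\ln Z_t^M(\chi)|\le K_q|Y|\,\epsilon\,(\ell+\kappa t). \tag{21}
$$

*Proof of Theorems 1 and 2.* Theorem 1 is the case of one module, with $V'=0$ and $q=2$.

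*Step 1: interpolation.* Take $\delta$ from Lemma 2. Let $n_q$ be the smallest integer with $4\cdot2^{-n_q}\le\delta/3$, and put $L=n_q\ell$. Divide $[0,t]$ into $N\le1+\kappa t/L$ intervals. All have length $L/\kappa$, except that the first may be shorter. A cell is one module during one interval.

In the series (13) for the network, we regard two kinds of terms as links:

- the terms of a contraction whose two times lie in different intervals;
- the left and right multiplications by the terms of $V'$.

For fixed links, the sum over everything else factorizes over the cells. It gives the maps $\mathcal E_x$ of Lemma 1, with the insertions made by the links. The exact dynamics thus has the form (18).

Now introduce complex parameters $z$ and $\lambda$. Multiply the weights of the first kind of link by $z$ and those of the second kind by $\lambda$. Assign to each cell the map

$$
\mathcal T_x=\mathcal M_x+z(\mathcal E_x-\mathcal M_x). \tag{22}
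$$

At $z=1$, Eq. (18) describes the exact network with coupling $\lambda V'$. At $z=0$, it is the Dyson series in $\lambda V'$ of the master equation. In the first cell of each chain we let $\rho_m\mathrm{Tr}(\cdot)$ act before $\mathcal T_x$, which leaves Eq. (18) unchanged.

*Step 2: the hypotheses of Lemma 2.* We verify them on the domain

$$
|\chi|<\frac{\delta\chi_0}{12L},\qquad|z|<z_0=\frac{\delta}{72L\epsilon},\qquad|\lambda|<\lambda_0=\frac{\delta\kappa}{4Lg'} . \tag{23}
$$

Let $\sigma_x$ be the solution of the master equation of the isolated module at the end of cell $x$.

Consider a cell without insertions. At $\chi=0$ we have $\|\mathcal M_x-\sigma_x\mathrm{Tr}\|\le4\cdot2^{-n_q}\le\delta/3$. To see this, let $\sigma$ be the state at the start of the cell, and apply the definition of $\ell$ to the Hermitian and anti-Hermitian parts of $X-\sigma\,\mathrm{Tr}X$. For a first cell the difference is zero. By Eqs. (15) and (14), switching on $\chi$ and $z$ adds at most $\delta/3$ each.

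With $k\ge1$ insertions, Eq. (14) gives $\|\mathcal T_x\|\le2+(k+1)\delta/3\le4^k$.

By Eq. (16), the links touching a cell have total absolute weight at most

$$
2|z|L\,\theta(\kappa)+2|\lambda|g'L/\kappa\le\delta/36+\delta/2 .
$$

*Step 3: comparison.* For $K_q$ large enough, our assumptions give $z_0>1$ and $\lambda_0>1$. By Lemma 2, the functions $Z[O]/Z$ and $\ln[Z(\chi)/Z(0)]$ are holomorphic on the domain (23). They are bounded by $3^{|Y|}$ and $2|Y|(N+1)$, respectively. At $z=0$ and $z=1$, trace preservation gives $Z(0)=1$.

For a holomorphic function $f$ on $|z|<z_0$, the Schwarz lemma gives $|f(1)-f(0)|\le2\sup|f|/z_0$. Applying this to both functions at $\lambda=1$ yields Eq. (21). $\square$

### 7.2. Weak inter-system coupling

Theorem 1 bounds the error of a stationary current by a multiple of $\epsilon\kappa$. For $g\ll\kappa$, this can exceed the current itself, which is of order $g^2/\kappa$. The next theorem removes this defect.

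A *unit* is a sub-system with a constant Hamiltonian $H_\alpha$, coupled to a single bath with $0<\beta_\alpha<\infty$ and described by Eq. (9).

**Theorem 3.** *In the setting of Theorem 2, let every module be a unit. Then, after enlarging $K_q$,*

$$
\limsup_{t\to\infty}\frac1t\,|\ln Z_t(\chi)-\ln Z_t^M(\chi)|\le K_q|Y|\,\ell^2\epsilon\,\frac{g'^2}{\kappa} . \tag{24}
$$

*Proof.* Keep $\lambda$ as a variable. By the previous proof, $t^{-1}\ln Z_t$ and $t^{-1}\ln Z_t^M$ are holomorphic in $(\chi,\lambda)$ on the domain (23), and uniformly bounded for large $t$. By Montel's theorem, any sequence of times tending to infinity has a subsequence along which they converge, with all derivatives, to functions $e$ and $e^M$. These satisfy

$$
|e-e^M|\le288\,|Y|\,\epsilon\kappa/\delta .
$$

We show that both have a double zero at $\lambda=0$. The Schwarz lemma then improves this bound at $\lambda=1$ by a factor $\lambda_0^{-2}$, which proves Eq. (24).

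The argument uses three properties shared by the two dynamics.

(a) *For real $\lambda$, the logarithm of the generating function is convex in real $\chi$.* Both $Z_t$ and $Z_t^M$ generate the moments of a probability distribution. For $Z_t^M$ it is the distribution of the energy carried by quantum jumps.

(b) *For a single undriven unit, $\langle Q_\alpha\rangle$ is bounded in $t$.* For the exact dynamics, this follows from energy conservation and Eq. (17). For Eq. (9), $\langle Q_\alpha\rangle$ equals the change of $\langle H_\alpha\rangle$.

(c) *For a single unit of dimension $d_\alpha$ under any drive, the generating function is at most $d_\alpha$ for $0\le\chi\le\beta_\alpha$.* By Hölder's inequality it suffices to check $\chi=\beta_\alpha$. For a finite bath, Eq. (2) then equals $\mathrm{Tr}[(\mathbb 1\otimes\rho_B)U(\rho_0\otimes\mathbb 1)U^\dagger]\le d_\alpha$. For Eq. (9), the relation $\gamma_{ab}(\omega)e^{-\beta_\alpha\omega}=\gamma_{ba}(-\omega)$ gives $\mathcal L^{\beta_\alpha}\mathbb 1=0$. The propagator is then positive and unital, which gives the same bound.

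We now treat $e$, passing to further subsequences when needed. The argument for $e^M$ is identical.

At $\lambda=0$, the function $e$ is a sum of contributions from single units. Each is convex by (a), and has zero value and zero slope at the origin by (b). By (c) it is nonpositive for small $\chi_\alpha>0$. It therefore vanishes on an interval, and by analyticity everywhere. Thus $e(\chi,0)=0$.

Next, $e_1(\chi)=\partial_\lambda e(\chi,0)$ is the limit of $e(\chi,\lambda)/\lambda$ from both signs of $\lambda$. By (a) it is both convex and concave. Since $e_1(0)=0$, it is linear. It remains to show that it vanishes on each coordinate axis.

Let only $\chi_\alpha$ be nonzero. To first order in $\lambda$, the other units enter only through the unperturbed expectation values of their factors in $V'(t)$. So $e_1$ is the same as for unit $\alpha$ alone under a bounded Hermitian drive $\lambda V_\alpha(t)$, where $V_\alpha(t)$ is this partial expectation value.

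For that unit and small $\chi_\alpha>0$, the limit function vanishes at $\lambda=0$. By (c) it is nonpositive for real $\lambda$ of either sign. Its derivative at $\lambda=0$ is therefore zero. $\square$

### 7.3. Arbitrary ratio of coupling to damping

**Corollary 4.** *Let the machine consist of finitely many units in a product initial state. Suppose that each unit satisfies the hypothesis of Lemma 3. Keep $H_0$, the $A_a$ and the functions $C_{ab}/\kappa$ fixed. There are constants $K$ and $\chi_1>0$, independent of $\kappa$, $g$ and $V(t)$, such that $K\epsilon_{\rm loc}\le1$ implies*

$$
\sup_{t\ge0}\|\rho(t)-\rho^{\rm loc}(t)\|_1\le K\epsilon_{\rm loc}, \tag{25}
$$

$$
\limsup_{t\to\infty}\frac1t\,|\ln Z_t(\chi)-\ln Z_t^{\rm loc}(\chi)|\le K\epsilon_{\rm loc}\,\frac{\kappa g^2}{\kappa^2+g^2}\qquad(|\chi|\le\chi_1). \tag{26}
$$

*If the global or the universal equation also has $K\epsilon\le1$, it obeys Eq. (19) with $\ell$ independent of $\kappa$, $g$ and $V(t)$.*

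*Proof.* By Burnside's theorem, the jump operators of each unit, together with the identity, generate its full matrix algebra. Those of the machine thus generate the full tensor product. Lemma 3 gives one relaxation parameter $\ell$ for the machine and for all its units.

Theorem 1 now gives Eq. (25). It also gives Eq. (26) when $g/\kappa$ exceeds any fixed constant. For smaller $g/\kappa$, expand $V(t)$ in an orthogonal product basis of unitaries. This has the form (20) with $g'\le d^2g$, so Theorem 3 applies.

Finally, the local equation contracts trace distances by a factor $1/4$ over a time $2\ell/\kappa$. By Lemma 1, the propagator of another admissible equation differs from the local one by at most $48\ell(\epsilon_{\rm loc}+\epsilon)$, when both are written in the Schrödinger picture. If this is at most $1/4$, the other equation has relaxation parameter $2\ell$, and Theorem 1 applies. $\square$

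The last factor in Eq. (26) is the scale of the currents in a resonant machine, so there the bound is one on the relative error. Far from resonance the currents are much smaller than this scale, and Eq. (26) need not fix their sign. This is consistent with the failures of the local approach found in Ref. [18].

## 8. Qubit entangler

We apply the results to the two-qubit machine of Ref. [19], for which Ref. [1] had no benchmark. We allow for a drive and take

$$
H_\alpha=\Omega_\alpha\sigma_\alpha^+\sigma_\alpha^-,\qquad V(t)=g\big(\sigma_h^+\sigma_c^-e^{-i(\Omega_h-\Omega_c)t}+\text{H.c.}\big),\qquad A_\alpha=\sigma^x_\alpha,
$$

with $\alpha=h,c$. We assume $\tau_B<\infty$ and $\gamma_\alpha(\Omega_\alpha)>0$, so that Corollary 4 applies. Only $g$ and $\kappa$ are varied. We write $a\asymp b$ if $a/b$ stays between two positive constants.

Put $\Gamma_\alpha=\gamma_\alpha(\Omega_\alpha)+\gamma_\alpha(-\Omega_\alpha)$, $\Gamma=\Gamma_h+\Gamma_c$ and $f_\alpha=1/(e^{\beta_\alpha\Omega_\alpha}+1)$. Let $\Sigma$ be the Lamb shift of qubit $h$ minus that of qubit $c$. For $n_\alpha=\langle\sigma^+_\alpha\sigma^-_\alpha\rangle$ and $y=\langle\sigma_h^+\sigma_c^-\rangle$, the local equation gives

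$$
\dot n_{h,c}=\pm2g\,\mathrm{Im}\,y+\Gamma_{h,c}(f_{h,c}-n_{h,c}),\qquad\dot y=(i\Sigma-\Gamma/2)\,y-ig(n_h-n_c). \tag{27}
$$

The stationary flow of excitations is

$$
I=-2g\,\mathrm{Im}\,y=(f_h-f_c)\Big[\frac1{\Gamma_h}+\frac1{\Gamma_c}+\frac{\Gamma^2+4\Sigma^2}{4g^2\Gamma}\Big]^{-1}. \tag{28}
$$

If $f_h\ne f_c$, then $|I|\asymp\kappa g^2/(\kappa^2+g^2)$. By Eq. (26), the exact currents and efficiency therefore obey

$$
J_h=\Omega_hI\,[1+O(\epsilon_{\rm loc})],\qquad J_c=-\Omega_cI\,[1+O(\epsilon_{\rm loc})],\qquad \frac{P}{J_h}=1-\frac{\Omega_c}{\Omega_h}+O(\epsilon_{\rm loc}), \tag{29}
$$

uniformly in $g/\kappa$.

The Lamb shift, which Ref. [1] neglects, is needed for Eq. (29). For $g\ll\kappa$, omitting it overestimates the current by a factor $1+4\Sigma^2/\Gamma^2$, and this factor does not depend on $\kappa$.

We finally show that the state bounds have the right order. Take $\Omega_h=\Omega_c=1$, equal spectral densities and different temperatures. Let $E_{\rm loc}$ and $E_{\rm glob}$ denote $\limsup_{t\to\infty}\|\rho(t)-\rho^M(t)\|_1$ for the two approaches.

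**Proposition 5.** *There are constants $g_0>0$ and $K$ such that, for $g\le g_0$,*

$$
E_{\rm glob}\asymp\kappa/g\quad\text{if }g\ge K\kappa,\qquad\qquad E_{\rm loc}\asymp g\quad\text{if }g\ge K\sqrt\kappa .
$$

*Moreover, $\sup_{0<g\le g_0}\min(E_{\rm loc},E_{\rm glob})\asymp\sqrt\kappa$ as $\kappa\to0$.*

*Proof.* For $g\le1/2$ we have $\Delta=2g$, so the upper bounds follow from Corollary 4.

The global steady state is diagonal in the eigenbasis of $H_S$. Its rate equation is that of two independent two-level modes with frequencies $1\pm g$. Their occupation is $\bar f(\omega)=n(\omega)/[2n(\omega)+2]$, where $n$ is the sum of the two Bose functions. Hence

$$
y_{\rm glob}=\tfrac12\big[\bar f(1+g)-\bar f(1-g)\big].
$$

This is real, and $|y_{\rm glob}|\asymp g$ because $\bar f'(1)<0$.

In the exact dynamics, Eq. (17) gives

$$
\partial_t\langle H_h+\sigma_h^xB_h+H_{B,h}\rangle=i\langle[V,H_h+\sigma^x_hB_h]\rangle=2g\,\mathrm{Im}\,y+O(g\kappa).
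$$

The long-time average of the left side is $-J_h$, and $|J_h|\asymp\kappa$ by Eq. (29). For small $g_0$, the average of the exact $\mathrm{Im}\,y$ thus has modulus of order $\kappa/g$. Since $y_{\rm glob}$ is real, this bounds $E_{\rm glob}$ from below.

Equations (27) and (28) give $|y_{\rm loc}|=O(\kappa/g)$. Therefore

$$
E_{\rm loc}\ge|y_{\rm glob}|-|y_{\rm loc}|-E_{\rm glob}\ge|y_{\rm glob}|-O(\kappa/g),
$$

which is of order $g$ for $g\ge K\sqrt\kappa$.

For the upper bound in the last claim, use the local equation when $g\le\sqrt\kappa$ and the global one otherwise. The lower bound is attained at $g=K\sqrt\kappa$. $\square$

## 9. Conclusions

We have proved the regimes of validity conjectured in Ref. [1] for machines made of finite-dimensional sub-systems that are thermalized by their own baths. For finite correlation times and small $g$ and $\kappa$, the errors of the state and of all heat cumulants are controlled by the following parameters:

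- Local approach: $(g+\kappa)(\tau_B+1/\Delta_0)$.
- Global approach, for resonant interactions: $\kappa\tau_B+\kappa/g$.
- Universal Lindblad equation: $\kappa(\tau_B+\tau_\psi)$.

For resonant machines, the local approach keeps its relative accuracy down to $g=0$. Its bounds also persist in weakly linked networks of any size. The local and global regimes overlap, but near $g\propto\sqrt\kappa$ both can misrepresent the state at order $\sqrt\kappa$, while the universal equation remains accurate to order $\kappa$.

The results have limits. The constants are large, so the theorems establish scaling and do not give practical error bars. Unbounded machine operators and non-integrable bath correlations are excluded, and both occur in the solvable oscillator model of Ref. [1]. If a sub-system has no bath, Theorem 1 still applies, but $\ell$ diverges as $g/\kappa\to0$. Finally, our size-independent bounds require links that are weak compared with the relaxation rate of the modules. We leave stronger links open.

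## Appendix A. Details on the expansion

We prove Lemma 2. The first step follows Ref. [14]. The other two are the standard convergence argument for subset polymers [20].

*Polymers.* Regard cell $(m,i)$ as an edge between *nodes* $(m,i-1)$ and $(m,i)$. In each cell without insertions, write $\mathcal T_x=\sigma_x\mathrm{Tr}+\mathcal N_x$ and expand. Group the links by the set $e$ of cells that they touch, and let $\nu_e$ be the total absolute weight of that group.

A term of the expansion is labelled by a set of *bonds*. A bond is either a cell that carries $\mathcal N_x$, or a set $e$ for which at least one link is present. Each bond covers at most $2q$ nodes. We assign the weight $b=\delta$ to a bond of the first kind, and

$$
b=\exp(4^q\nu_e)-1\le2\cdot4^q\nu_e
$$

to one of the second kind. A node belongs to at most two cells. The bonds covering it therefore have total weight at most $2(\delta+2\cdot4^q\delta)\le9^{-q}$.

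Cells in no bond carry the rank-one map $\sigma_x\mathrm{Tr}$. The trace along a chain thus splits into one factor for each maximal run of the remaining cells. Each factor is the trace of a product of cell maps applied to a state.

Call a set of bonds a *polymer* if it is connected through shared nodes. Each run lies in a single polymer, and the link integrals also factorize over polymers. Hence $Z=\Xi(\Lambda_0)$, where $\Lambda_0$ is the set of all nodes and

$$
\Xi(\Lambda)=\sum_{\text{node-disjoint families in }\Lambda}\ \prod_G\mathsf w(G),\qquad|\mathsf w(G)|\le\prod_{\text{bonds of }G}b .
$$

Here $\mathsf w(G)=0$ if $G$ places $\mathcal N_x$ in a cell touched by a link.

*Sum over polymers.* Let $|G|$ be the number of nodes of $G$. Sum $2^{|G|-1}\prod b$ over the polymers that have at most $n$ bonds and cover a given node. Let $F_n-1$ be the maximum of this sum over the nodes, so that $F_0=1$.

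Remove from such a polymer all bonds covering the given node. What remains is a family of disjoint polymers with fewer than $n$ bonds. Each covers a different one of the other nodes of the removed bonds. Consequently

$$
F_n\le\exp\big[9^{-q}(2F_{n-1})^{2q-1}\big].
$$

Since $e^{1/3}<3/2$, induction gives $F_n\le3/2$. For every node $v$, therefore,

$$
\sum_{G\ni v}|\mathsf w(G)|\,2^{|G|-1}\le\tfrac12 . \tag{A.1}
$$

*Absence of zeros.* We claim that $\Xi(\Lambda)\ne0$ and

$$
\Big|\frac{\Xi(\Lambda)}{\Xi(\Lambda\setminus v)}-1\Big|\le\frac12\qquad(v\in\Lambda). \tag{A.2}
$$

We use induction on $|\Lambda|$ and the identity

$$
\Xi(\Lambda)=\Xi(\Lambda\setminus v)+\sum_{v\in G\subset\Lambda}\mathsf w(G)\,\Xi(\Lambda\setminus G).
$$

The induction hypothesis gives $|\Xi(\Lambda\setminus G)/\Xi(\Lambda\setminus v)|\le2^{|G|-1}$. Equation (A.1) then gives Eq. (A.2).

For (i), the operators $O_m$ affect only the final nodes of the chains in $Y$. Such a node may be covered by a polymer, whose modified weight obeys the same bound. Otherwise it is uncovered and contributes a factor of modulus at most one. Fix these polymers and uncovered nodes. The remaining sum is $\Xi$ on their complement, and by Eq. (A.2) each removed node costs at most a factor $2$ relative to $Z$. Thus

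$$
|Z[O]/Z|\le\Big(2+\max_v\sum_{G\ni v}2^{|G|}\prod b\Big)^{|Y|}\le3^{|Y|}.
$$

For (ii), let $\Lambda_1$ be the set of nodes outside the chains in $Y$. Then $\Xi(\Lambda_1)$ does not depend on $\chi$. The quotient $Z/\Xi(\Lambda_1)$ is a product of $|Y|(N+1)$ ratios of the form (A.2). The principal logarithm of each ratio is holomorphic and has modulus at most $\ln2$. Summing these logarithms and subtracting the value at $\chi=0$ gives the required function. $\square$
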